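\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{problem}[thm]{Problem}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Aut}{Aut}

\title{The maximum number of unique subhypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $r\geq 3$ be fixed. We prove that the largest number of non-isomorphic $r$-uniform hypergraphs that each occur exactly once in a single $r$-uniform hypergraph on $n$ vertices is $(1/e+o(1))2^{\binom nr}/n!$. This solves asymptotically the hypergraph version of a problem of Entringer and Erd\H{o}s, for which Shu, Wu, and Xue recently found the order of magnitude. We also show that $1/e$ is the optimal proportion for graphs, once the number of edges is prescribed and close to $\frac12\binom n2$.
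\end{abstract}

\maketitle

\section{Introduction}

Given two $r$-uniform hypergraphs ($r$-graphs for short) $G$ and $H$, call $G$ a \emph{unique subgraph} of $H$ if exactly one subgraph of $H$ is isomorphic to $G$. Let $u(H)$ be the number of isomorphism classes of unique subgraphs of $H$, write $N:=\binom nr$, and define
\[
f_r(n):=\frac{\max\{u(H)\colon H\text{ is an $r$-graph on $n$ vertices}\}}{2^N/n!}.
\]
For fixed $r\geq2$ there are $(1+o(1))2^N/n!$ non-isomorphic $r$-graphs on at most $n$ vertices. Thus $f_r(n)$ is essentially the largest proportion of them that one host can contain exactly once, and trivially $f_r(n)\leq 1+o(1)$.

The study of $f_2(n)$ began with Entringer and Erd\H{o}s~\cite{EE}, who showed that $f_2(n)\geq e^{-O(n^{3/2})}$. This was improved to $e^{-O(n\log n)}$ by Harary and Schwenk~\cite{HS} and to $e^{-O(n)}$ by Brouwer~\cite{Br}. Erd\H{o}s~\cite{Er} then asked whether $f_2(n)$ is bounded away from zero. Almost fifty years later, Brada\v{c} and Christoph~\cite{BC} proved that $f_2(n)\to0$. Hypergraphs behave differently: Shu, Wu, and Xue~\cite{SWX} recently showed that $f_r(n)$ is bounded away from zero for every fixed $r\geq3$. This leaves the following problem.

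\begin{problem}\label{prob}
For fixed $r\geq3$, does $f_r(n)$ converge, and if so, to what limit?
\end{problem}

\noindent
As far as we are aware, no upper bound below $1$ was known. We solve Problem~\ref{prob} for all $r$.

\begin{thm}\label{thm:main}
For every fixed $r\geq3$, we have $f_r(n)=1/e+o(1)$.
\end{thm}

Our second result shows that graphs are exceptional only because the number of edges of a random graph fluctuates too much. Let $u_M(H)$ count the isomorphism classes of unique subgraphs of $H$ with $n$ vertices and $M$ edges, and set
\[
f_r(n,M):=\frac{\max\{u_M(H)\colon H\text{ is an $r$-graph on $n$ vertices}\}}{\binom NM/n!}.
\]
For this function, the question of Erd\H{o}s has a positive answer even when $r=2$.

\begin{thm}\label{thm:level}
For every fixed $r\geq2$ and every $M=(1/2+o(1))N$, we have
\[ f_r(n,M)=1/e+o(1). \]
\end{thm}

Brada\v{c} and Christoph pointed out an analogy between unique subgraphs and the edge-statistics conjecture of Alon, Hefetz, Krivelevich, and Tyomkyn~\cite{AHKT}. Our upper bounds come from the black--green colouring that Martinsson, Mousset, Noever, and Truji\'c~\cite{MMNT} devised for that conjecture. They colour a vanishing fraction of the vertices of a graph, while we colour half of all possible edges. The argument survives because the relevant green edge appears very late. (For Theorem~\ref{thm:main}, one could also combine a two-round exposure with the Poisson-type inequality of Fox, Kwan, and Sauermann~\cite{FKS}.)

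Most of the work goes into the lower bounds. If $H$ has $m$ non-edges, then a random $r$-graph has $\mu=n!\,2^{-m}$ embeddings into $H$ on average, and a Poisson law would give the proportion $\mu e^{-\mu}$. But $\mu$ moves in factors of two, whatever the structure of $H$. If it happens to jump from $2\log2$ to $\log 2$, then this gives only $(\log2)/2<1/e$. We get around this by building a small, almost symmetric piece into $H$. Its effect is to gather a prescribed fraction of the embeddings into large and correspondingly rare clusters, so that the mean number of remaining embeddings can be tuned to $1$.

The upper bound in Theorem~\ref{thm:level} is proved for all $N/3\leq M\leq 2N/3$, but we analyse the construction only near $N/2$. We do not know whether $1/e$ is attained at every edge density.

\section{A short proof of the upper bounds}\label{sec:upper}

Throughout, $r\geq2$ is fixed, asymptotic notation refers to $n\to\infty$ unless stated otherwise, and $(x)_k:=x(x-1)\dotsm(x-k+1)$. We identify an $r$-graph with its edge set. For $r$-graphs $F$ and $G$ on the same vertex set, let $X(F,G)$ be the number of permutations $\sigma$ of the vertices with $\sigma F\subseteq G$. Let $G_*$ be a uniformly random $r$-graph on $[n]$, and let $G_M$ be a uniformly random one with $M$ edges.

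We start by passing to labelled $r$-graphs. Reductions of this kind also appear in~\cite{BC,SWX}.

\begin{lemma}\label{lem:red}
With maxima taken over all $r$-graphs $F$ on $[n]$, we have
\begin{align*}
f_r(n,N-M)&=\max_F\Pr[X(F,G_M)=1]+o(1)&&\text{if }N/3\leq M\leq2N/3,\\
f_r(n)&=\max_F\Pr[X(F,G_*)=1]+o(1)&&\text{if }r\geq3.
\end{align*}
\end{lemma}

\begin{proof}
Let $\pi$ be a permutation that moves $s\geq 2$ vertices. If $\pi v\neq v$, then $\pi$ moves every $r$-set that contains $v$ but not $\pi v$. Hence it moves at least $\frac sr\binom{n-2}{r-1}=\Omega(sn)$ of the $r$-sets. Suppose that edges are chosen independently with probability $p\in[1/3,2/3]$. An orbit of $i\geq2$ sets is then complete or empty with probability $p^i+(1-p)^i\leq(5/9)^{i/2}$, so $\pi$ is an automorphism with probability $e^{-\Omega(sn)}$. For $p=M/N$, conditioning on having $M$ edges costs a factor of at most $N+1$. Thus both $G=G_*$ and $G=G_M$ satisfy
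\[
\xi:=\sum_{\pi\neq\mathrm{id}}\Pr[\pi G=G]\leq(N+1)\sum_{s\geq2}n^se^{-\Omega(sn)}=o(1).
\]

Let $\mathcal G$ be the set of possible values of $G$. The isomorphism class of $G$ has $n!/|\Aut G|$ members, and $|\Aut G|\leq2(|\Aut G|-1)$ unless $G$ is asymmetric. So at most $2\xi|\mathcal G|/n!$ classes, and at most $\xi|\mathcal G|$ members of $\mathcal G$, have a non-trivial automorphism. Now let $F$ be the complement of the host $H$. If $G$ is asymmetric, then its class has $n!$ members, and $H$ has exactly $X(F,G)$ subgraphs isomorphic to the complement of $G$. This proves the first statement. For the second, it remains to note that there are at most $n2^{\binom{n-1}r}$ classes with fewer than $n$ vertices, which is $o(2^N/n!)$ when $r\geq3$.
\end{proof}

Since $G_*$ has between $N/3$ and $2N/3$ edges with probability $1-o(1)$, the next proposition gives the upper bounds in both theorems.

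\begin{proposition}\label{prop:upper}
Uniformly over all $r$-graphs $F$ on $[n]$ and all $N/3\leq M\leq2N/3$, we have
\[ \Pr[X(F,G_M)=1]\leq1/e+o(1). \]
\end{proposition}

\begin{proof}
Let $m:=|F|$. If $m<(n-1)/r$, then $F$ has two isolated vertices and $X(F,G_M)$ is even. If $m>n^{3/2}$, then $\E[X(F,G_M)]\leq n!(2/3)^m=o(1)$. We may therefore assume that $m\to\infty$ and $m=o(N)$. Set $t:=\lceil N/\sqrt m\rceil=o(N)$.

List the edges of $G_M$ in a uniformly random order $T_1,\dotsc,T_M$. Call this sequence \emph{late} if $X(F,G_M)=1$ and the last edge of the unique copy of $F$ is $T_{j+1}$ for some $M-t\leq j\leq M-2$. Given $G_M$, the copy contains $T_M$ with probability $m/M$, and it lies among the first $M-t$ edges with probability at most $(1-t/M)^m\leq e^{-\sqrt m}$. Hence
\begin{equation}\label{eq:late}
\Pr[X(F,G_M)=1]\leq\Pr[(T_1,\dotsc,T_M)\text{ is late}]+o(1).
\end{equation}

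Following~\cite{MMNT}, we compare this with a second experiment, in which $r$-sets $S_1,S_2,\dotsc$ are drawn and coloured one at a time:
\begin{enumerate}
\item $S_i$ is uniformly random among the $r$-sets that have not been coloured black;
\item $S_i$ is \emph{green} if it forms, together with the black sets so far, an $r$-graph containing a copy of $F$; otherwise it is \emph{black}.
\end{enumerate}
Let $Y$ count the green draws before the $(M-1)$-st black one, with $Y:=\infty$ if there is no such black draw.

Fix a late sequence, with $j$ as above, and suppose that the second experiment begins with it. Then $T_{j+1}$ is green. All the other terms are black, because without $T_{j+1}$ there is no copy of $F$. As $j\leq M-2$, it follows that $Y=1$. The probability of beginning with this sequence is
\[
\frac1{(N)_{M-1}}\cdot\frac1{N-j}=\frac{N-M+1}{N-j}\cdot\frac1{(N)_M}\geq\frac{1-o(1)}{(N)_M},
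\]
where we used $j\geq M-t$. Summing over all late sequences gives
\begin{equation}\label{eq:compare}
\Pr[(T_1,\dotsc,T_M)\text{ is late}]\leq(1+o(1))\Pr[Y=1].
\end{equation}

Finally, condition on the sequence of the first $M-1$ black sets. Let $p_i$ be the proportion of non-black $r$-sets that would be green when exactly the first $i$ of these are black. Green draws do not change this proportion. So the numbers $Y_0,\dotsc,Y_{M-2}$ of green draws preceding the successive black ones are independent, with $\Pr[Y_i=k]=p_i^k(1-p_i)$. Writing $x:=p_0+\dotsb+p_{M-2}$, the conditional probability of $Y=1$ is
\[
x\prod_{i=0}^{M-2}(1-p_i)\leq xe^{-x}\leq1/e.
\]
Together with \eqref{eq:late} and \eqref{eq:compare}, this completes the proof.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:level}}

By Lemma~\ref{lem:red}, it remains to find an $r$-graph $F$ that has exactly one embedding with probability close to $1/e$. We take $F=R\cup K$, a disjoint union of a large random part and a fixed small part.

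Let $K$ be an $r$-graph on a set $Q$ of $q$ vertices, where $q$ does not depend on $n$. We identify $Q$ with the last $q$ elements of $[n]$. With $G'$ a uniformly random $r$-graph on $Q$, set
\[
a:=\Pr[X(K,G')=1]\qquad\text{and}\qquad b:=\Pr[X(K,G')\geq1].
\]
Let $R$ be a uniformly random $r$-graph with $m$ edges on $[n-q]$, independent of everything else. A \emph{placement} is an injection $\phi\colon[n-q]\to[n]$, and its \emph{leftover} $L_\phi$ is the set of $q$ vertices outside its image. We say that $\phi$ \emph{occurs} in $G$ if $\phi R\subseteq G$. Its \emph{multiplicity} is the number of bijections $Q\to L_\phi$ that map $K$ into $G$. Thus $X(R\cup K,G)$ is the sum of the multiplicities of the placements that occur. The expected number of placements occurring in $G_M$ is
\[
\mu:=\frac{n!}{q!}\cdot\frac{(M)_m}{(N)_m}.
\]
Our standing assumptions are
\begin{equation}\label{eq:ass}
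M=(1/2+o(1))N\qquad\text{and}\qquad\mu=\Theta(1).
\end{equation}
They imply $m=O(n\log n)$, and hence $m=(1+o(1))n\log_2n$.

Call two distinct placements $\phi,\phi'$ \emph{separated} if their leftovers are disjoint, no edge of $\phi R\cup\phi'R$ lies inside $L_\phi$ or inside $L_{\phi'}$, and $|\phi R\cap\phi'R|\leq\sqrt m$.

\begin{claim}\label{cl:second}
Assume \eqref{eq:ass}. The expected number of ordered pairs of distinct placements that both occur in $G_M$ is at most $\mu^2+o(1)$. The expected number of such pairs that are not separated is $o(1)$.
\end{claim}

We postpone this calculation to Section~\ref{sec:second}. Although it concerns only pairs, it yields a Poisson-type bound when applied to a slightly denser random $r$-graph.

\begin{claim}\label{cl:poisson}
Assume \eqref{eq:ass} and $a>0$. Then
\[ \Pr[X(R\cup K,G_M)=1]\geq a\mu e^{-b\mu}-o(1). \]
\end{claim}

\begin{proof}
Fix a large constant $\lambda$ and let $t:=\lfloor\lambda M/m\rfloor=o(N)$. Generate $G_M$ by deleting $t$ random edges from $G^+:=G_{M+t}$. The expected number of placements occurring in $G^+$ is
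\[
\mu^+=\mu\cdot\frac{(M+t)_m}{(M)_m}=(1+o(1))e^\lambda\mu,
\]
so Claim~\ref{cl:second} applies to $G^+$. Among these placements, let $Z$ count those of multiplicity one, and let $Z'$ count those of positive multiplicity.

Given that $\phi$ occurs, the $r$-graph $G^+[L_\phi]$ is asymptotically uniform. Given $R$ and that two separated placements occur, the $r$-graphs induced on their leftovers are asymptotically uniform and independent. Claim~\ref{cl:second} therefore gives
\[
\E[Z]=a\mu^++o(1)\qquad\text{and}\qquad\E[Z(Z-1)]\leq(a\mu^+)^2+o(1),
\]
so that $\Var[Z]\leq a\mu^++o(1)$. The same holds for $Z'$ with $b$ in place of $a$. By the inequalities of Chebyshev and Markov, with probability $1-O(\lambda^2e^{-\lambda})-o(1)$ every two placements occurring in $G^+$ are separated and
\[
Z\geq(1-1/\lambda)a\mu e^\lambda,\qquad Z'\leq(1+1/\lambda)b\mu e^\lambda.
\]
Condition on $R$ and $G^+$ with these properties. Note that $Z'$ is now bounded.

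Any $i$ of the $Z'$ placements together use $(i+o(1))m$ edges. So they all survive the deletion with probability $\exp(-(i+o(1))mt/M)=e^{-i\lambda}+o(1)$. By inclusion--exclusion, their survival events are asymptotically independent, each of probability $e^{-\lambda}$. Moreover, with probability $1-O(t/M)=1-o(1)$, no deleted edge lies inside one of their leftovers. In that case $X(R\cup K,G_M)=1$ whenever exactly one of them survives and it has multiplicity one. The conditional probability of $X(R\cup K,G_M)=1$ is thus at least
\[
Ze^{-\lambda}(1-e^{-\lambda})^{Z'-1}-o(1)\geq(1-1/\lambda)\,a\mu\,(1-e^{-\lambda})^{(1+1/\lambda)b\mu e^\lambda}-o(1).
\]
As $\lambda\to\infty$, the main term tends to $a\mu e^{-b\mu}$, uniformly for bounded $\mu$.
\end{proof}

We would like both $a\mu$ and $b\mu$ to be close to $1$. Changing $m$ adjusts them only by powers of two, and the next claim supplies the remaining freedom.

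\begin{claim}\label{cl:gadget}
For every integer $j\geq1$ and every $\eps\in(0,1)$, there is an $r$-graph $K$ such that
\[
(1-\eps)(3/4)^j\leq\frac{2^{|K|}}{q!}\,a\leq\frac{2^{|K|}}{q!}\,b\leq(1+\eps)(3/4)^j.
\]
\end{claim}

\begin{proof}
Fix an integer $\ell\geq\eps^{-1}(4/3)^j$ and let $D$ be large. In this proof, asymptotic notation refers to $D\to\infty$ with $j$ and $\ell$ fixed. Let $Q:=[j]\times\ZZ_\ell\times[D]$, and call $\{i\}\times\ZZ_\ell\times[D]$ the $i$-th \emph{block}. The group $\Gamma:=\ZZ_\ell^j$ acts on $Q$ by $\alpha(i,x,d):=(i,x+\alpha_i,d)$. Form a $\Gamma$-invariant $r$-graph $C$ by including each $\Gamma$-orbit of $r$-sets independently with probability $1/2$. We first show that
\begin{equation}\label{eq:rigid}
\E\Big[\sum_{\pi\notin\Gamma}2^{-|\pi C\setminus C|}\Big]=o(1),
\end{equation}
where $\pi$ runs over permutations of $Q$.

Fix $\pi\notin\Gamma$. Choose $\alpha\in\Gamma$ that disagrees with $\pi$ on as few vertices as possible, say on $s\geq1$ of them. Let $v$ be one of these vertices, and suppose it lies in the $i$-th block. Then for at least half of the vertices $u$ of this block, no element of $\Gamma$ agrees with $\pi$ on both $u$ and $v$. This is clear if $\pi v\notin\Gamma v$. If instead $\pi v=\beta v$ with $\beta\in\Gamma$, then $\beta_i\neq\alpha_i$. So $\pi$ agrees with $\alpha$ and with $\beta$ on disjoint parts of the block, and by the choice of $\alpha$ the second part is no larger than the first.

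Call distinct vertices $w,w'$ \emph{linked} if $\pi w\in\Gamma w'$ or $\pi w'\in\Gamma w$. Each vertex is linked to at most $2\ell$ others. If an $r$-set $T$ contains no linked pair and $\pi T=\beta T$ for some $\beta\in\Gamma$, then $\pi$ agrees with $\beta$ on every vertex of $T$. Choosing $v$, then $u$ as above, and then $r-2$ further vertices while avoiding linked pairs, we find $\Omega(sD^{r-1})$ sets $T$ such that $T$ and $\pi T$ lie in different orbits. As orbits have bounded size, we can greedily select $\Omega(sD^{r-1})$ of these sets so that all the orbits of the sets $T$ and $\pi T$ are distinct. The events $\{T\in C,\ \pi T\notin C\}$ are then independent and have probability $1/4$. Hence
\[
\E\big[2^{-|\pi C\setminus C|}\big]\leq(7/8)^{\Omega(sD^{r-1})}.
\]
At most $|\Gamma|(j\ell D)^s$ permutations have a given value of $s$, and \eqref{eq:rigid} follows.

For large $D$, we can therefore fix $C$ such that the sum in \eqref{eq:rigid} is at most $4^{-j}/\ell$ and each set $\{i\}\times\{0\}\times[D]$ contains at least two edges. Obtain $K$ from $C$ by removing two edges inside each of these $j$ sets.

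Now condition on $K\subseteq G'$. Let $B$ be the number of blocks whose two removed edges both belong to $G'$, so that $B$ is binomial with parameters $j$ and $1/4$. For $\alpha\in\Gamma$, the set $\alpha K\setminus K$ consists of the removed edges of the blocks with $\alpha_i\neq0$. Hence exactly $\ell^B$ elements $\alpha\in\Gamma$ satisfy $\alpha K\subseteq G'$. For $\pi\notin\Gamma$, we have $|\pi K\setminus K|\geq|\pi C\setminus C|-2j$, so the probability that $\pi K\subseteq G'$ for some such $\pi$ is at most $1/\ell$. Thus $X:=X(K,G')$ is at least $\ell^B$, with equality except with probability at most $1/\ell$. By symmetry,
\begin{align*}
\frac{2^{|K|}}{q!}\,a&=\Pr[X=1\mid K\subseteq G']\geq(3/4)^j-1/\ell,\\
\frac{2^{|K|}}{q!}\,b&=\E[1/X\mid K\subseteq G']\leq(3/4)^j+1/\ell.
\end{align*}
The claim follows from $a\leq b$ and the choice of $\ell$.
\end{proof}

We can now prove the lower bounds. Fix a small $\eps>0$. Since $\log_2(3/4)$ is irrational, there is some $j_0$ with the following property: for every $x>0$, there are $j\in[j_0]$ and $i\in\ZZ$ with $|2^{-i}(3/4)^jx-1|\leq\eps$. Let $K_1,\dotsc,K_{j_0}$ be given by Claim~\ref{cl:gadget}.

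Let $M=(1/2+o(1))N$, write $\Lambda(m):=n!(M)_m/(N)_m$, and let $m_0$ be minimal with $\Lambda(m_0)\leq1$. Then $\Lambda(m_0)\geq1/3$, and $\Lambda(m_0+i)=(1+o(1))2^{-i}\Lambda(m_0)$ for bounded $i$. Choose $j\in[j_0]$ and $i\in\ZZ$ such that
\[
\big|2^{-i-|K_j|}(3/4)^j\Lambda(m_0)-1\big|\leq\eps,
\]
and note that $|i|$ is bounded in terms of $\eps$. Take $K:=K_j$ and $m:=m_0+i$. Since $\mu=\Lambda(m)/q!$, Claim~\ref{cl:gadget} shows that both $a\mu$ and $b\mu$ equal $1+O(\eps)$, with an absolute implied constant. Only finitely many $r$-graphs $K$ are involved, so Claim~\ref{cl:poisson} applies and gives
\begin{equation}\label{eq:final}
\Pr[X(R\cup K,G_M)=1]\geq1/e-O(\eps).
\end{equation}
Some outcome of $R$ does at least as well as the average. Together with Section~\ref{sec:upper}, this proves Theorem~\ref{thm:level}.

Finally, let $r\geq3$ and choose $K$ and $m$ as above for $M=\lfloor N/2\rfloor$. Changing $M$ by at most $\sqrt N\log n$ multiplies $\mu$ by
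\[
\exp\big(O(m\log n/\sqrt N)\big)=\exp\big(O(n^{1-r/2}\log^2n)\big)=1+o(1).
\]
Hence \eqref{eq:final} holds for all these values of $M$, with the same $K$ and $m$. The number of edges of $G_*$ lies in this range with probability $1-o(1)$, so \eqref{eq:final} also holds with $G_*$ in place of $G_M$. Fixing $R$ now proves Theorem~\ref{thm:main}.

\subsection{Proof of Claim~\ref{cl:second}}\label{sec:second}

We use two known devices. Second moments of spanning structures are better behaved when the number of edges is fixed, as in the work of Janson~\cite{Ja} and Riordan~\cite{Ri}. The overlap of a random graph with a permuted copy of itself can be decomposed along orbits, as in the study of graph matching (see, e.g.,~\cite{CK}).

Set $p:=M/N=1/2+o(1)$ and $\rho:=m/\binom{n-q}r=\Theta(n^{1-r}\log n)$. For a permutation $\pi$ of $[n]$, let $J=J(\pi):=|R\cap\pi R|$. Fix a placement $\phi$ and extend it to a permutation $\sigma$. Every other placement $\phi'$ is the restriction of $\sigma\pi$ for exactly $q!$ permutations $\pi$, none of which fixes $[n-q]$ pointwise. Given $R$ and that $\phi$ occurs, $\phi'$ occurs with probability
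\[
w(J):=\frac{(M-m)_{m-J}}{(N-m)_{m-J}}.
\]
So the expected number of ordered pairs is
\begin{equation}\label{eq:pairs}
\frac\mu{q!}\sum_\pi\E[w(J)],
\end{equation}
summed over all $\pi$ that move some vertex of $[n-q]$.

We need two bounds on $w$. The first is simply $w(J)\leq p^{m-J}$. For the second, set $z:=(N-M)/(M-2m)=1+o(1)$ and note that $w(i)/w(i-1)=(N-2m+i)/(M-2m+i)\leq1+z$. Since $m^3/N^2=o(1)$, we also have
\[
w(0)\cdot\frac{(N)_m}{(M)_m}=\prod_{i=0}^{m-1}\frac{1-m/(M-i)}{1-m/(N-i)}=\exp\big(-zm^2/N+o(1)\big).
\]
Consequently,
\begin{equation}\label{eq:w}
\frac\mu{q!}\,w(J)\leq(1+o(1))\frac{\mu^2}{n!}\,e^{-zm^2/N}(1+z)^J.
\end{equation}

Next we bound the exponential moments of $J$. Suppose that, acting on $r$-sets, $\pi$ has $N_1$ fixed points and $N_2$ orbits of length two. Let $J'$ count the edges of $R\cap\pi R$ that are not fixed by $\pi$. Every family $I$ of $r$-sets satisfies $\Pr[I\subseteq R]\leq\rho^{|I|}$. So for bounded $y\geq0$,
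\[
\E[(1+y)^J]=\sum_Iy^{|I|}\,\Pr[I\cup\pi^{-1}I\subseteq R]\leq\sum_Iy^{|I|}\rho^{|I\cup\pi^{-1}I|}.
\]
The last sum is a product over the orbits of $\pi$. A fixed $r$-set gives the factor $1+y\rho$. In an orbit of length $i\geq2$, the whole orbit has weight $(y\rho)^i$. Any other subset splits into maximal arcs, and an arc of length $d$ has weight $y^d\rho^{d+1}$. There are at most $i$ arcs of each length, so the orbit gives a factor of at most $\exp\big(iy\rho^2/(1-y\rho)+(y\rho)^i\big)$. For $J'$ we just omit the fixed sets. Writing
\[
\Phi:=\big(y\rho^2+O(\rho^3)\big)(N-N_1)+y^2\rho^2N_2,
\]
we obtain
\begin{equation}\label{eq:mgf}
\E[(1+y)^J]\leq e^{y\rho N_1+\Phi}\qquad\text{and}\qquad\E[(1+y)^{J'}]\leq e^\Phi.
\end{equation}
Note that $\rho^3N=o(1)$ and $\rho^2N=m^2/N+o(1)=O(\log^2n)$.

Let $k$ be the number of vertices fixed by $\pi$, and let $h\geq k$ be the number of vertices in cycles of $\pi$ of length at most $2r$. We split \eqref{eq:pairs} into three parts.

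\smallskip
\textit{Case 1: $h\leq n^{1/3}$.} An $r$-set fixed by $\pi^2$ consists of vertices in cycles of length at most $2r$. Hence $N_1,N_2\leq n^{r/3}=o(1/\rho)$, and \eqref{eq:mgf} gives
\begin{equation}\label{eq:typical}
\E[(1+y)^J]\leq(1+o(1))e^{ym^2/N}.
\end{equation}
Taking $y=z$ and using \eqref{eq:w}, each such $\pi$ contributes at most $(1+o(1))\mu^2/n!$ to \eqref{eq:pairs}. The total is at most $\mu^2+o(1)$.

We show that only $o(1)$ of this comes from pairs that are not separated. There are three ways in which separation can fail. First, the leftovers intersect only if $\pi Q\cap Q\neq\varnothing$, which holds for at most a $q^2/n$ fraction of all permutations. Second, by \eqref{eq:typical} with $y=z+1$,
\[
\E\big[(1+z)^J\mathbf 1_{J>\sqrt m}\big]\leq\Big(\frac{1+z}{2+z}\Big)^{\sqrt m}e^{O(\log^2n)}=o(1).
\]
Third, a leftover contains an edge of $\phi R\cup\phi'R$ only if $R$ contains one of the $O(1)$ many $r$-sets $T$ inside $\pi Q$ or $\pi^{-1}Q$. Given $T\in R$, the $r$-graph $R-T$ still contains each family $I$ with probability at most $\rho^{|I|}$, so \eqref{eq:typical} applies to it. Removing $T$ decreases $J$ by at most two, and thus
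\[
\E\big[(1+z)^J\mathbf 1_{T\in R}\big]=O(\rho)\,e^{zm^2/N}.
\]
By \eqref{eq:w}, each of the three failures contributes $o(1)$.

\smallskip
\textit{Case 2: $h>n^{1/3}$ and $k\leq n/2$.} A fixed $r$-set either consists of fixed vertices or contains two distinct vertices $v$ and $\pi v$. So $N_1\leq\binom kr+n^{r-1}$. Since $\rho\binom kr\leq(1+o(1))m(k/n)^2$ and $1/\log2<1.45$, the bound \eqref{eq:mgf} yields
\[
\E[(1+z)^J]\leq\exp\big(1.45\,(k^2/n)\log n+O(\log^2n)\big).
\]
By \eqref{eq:w}, it suffices to show that the sum of this quantity over the permutations in this case is $o(n!)$.

At most a $1/k!$ fraction of all permutations have $k$ fixed points. For $\log^3n\leq k\leq n/2$, we have
\[
\frac1{k!}\exp\big(1.45\,(k^2/n)\log n\big)\leq\exp\big(k(1+1.45\,(k/n)\log n-\log k)\big)\leq e^{-k},
\]
as one sees by treating $k<n^{0.9}$ and $k\geq n^{0.9}$ separately. These values of $k$ therefore contribute $o(n!)$. For $k<\log^3n$, each permutation contributes $e^{O(\log^2n)}$. The fraction of permutations with a given value of $h$ is at most the coefficient of $x^h$ in $\exp(\sum_{i\leq2r}x^i/i)$, which is $O(e^{-h})$ by substituting $x=e$. As $h>n^{1/3}$, these permutations also contribute $o(n!)$.

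\smallskip
\textit{Case 3: $k>n/2$.} Suppose that $\pi$ moves $s$ vertices of $[n-q]$, so that $1\leq s<n/2$. There are at most $\binom ns(s+q)!\leq n^s(s+q)^q$ such permutations. The proportion of $r$-subsets of $[n-q]$ that contain a moved vertex is at least $1-(1-s/n)^2\geq3s/(2n)$, and at most $sn^{r-2}$ of these subsets are fixed by $\pi$. So the proportion $\gamma$ of $r$-subsets of $[n-q]$ moved by $\pi$ satisfies $\gamma\geq(3/2-o(1))s/n$.

Let $W$ be the number of edges of $R$ moved by $\pi$. Then $m-J=W-J'$, and H\"older's inequality gives
\[
\E[w(J)]\leq\E\big[p^{W-J'}\big]\leq\E\big[p^{1.1W}\big]^{10/11}\,\E\big[p^{-11J'}\big]^{1/11}.
\]
The variable $W$ is hypergeometric. By a theorem of Hoeffding~\cite[Theorem~4]{Ho}, the expectation of a convex function of $W$ is at most its expectation for a binomial variable with parameters $m$ and $\gamma$. For large $n$, the first factor is thus at most
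\[
\exp\big(-\tfrac{10}{11}(1-p^{1.1})\gamma m\big)\leq n^{-1.04s},
\]
because $\frac{10}{11}(1-2^{-1.1})\cdot\frac3{2\log2}>1.049$. Since $N_2\leq N-N_1\leq(s+q)n^{r-1}$ and $\rho^2n^{r-1}=o(1)$, the second factor is $e^{o(s)}$ by \eqref{eq:mgf}. The contribution of this case to \eqref{eq:pairs} is therefore at most
\[
O(1)\sum_{s\geq1}(s+q)^qe^{o(s)}n^{-0.04s}=o(1).
\]

Cases 2 and 3 contribute $o(1)$ in total, so both assertions of the claim follow from Case~1.\qed

\end{document}
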